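\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\DAN}{\mathrm{DAN}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\allowdisplaybreaks[2]
\title{When are the eigenvectors of a sample covariance matrix asymptotically Haar?}
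\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For Gaussian data, the partial sums of the squared overlaps between a unit vector $\x$ and the ordered eigenvectors of the sample covariance matrix converge, after centering and scaling, to a Brownian bridge. Silverstein proposed this limit as a criterion for the eigenvectors of non-Gaussian matrices to be asymptotically Haar. In 1990 he proved it for symmetric entries with a finite fourth moment and for directions with coordinates $\pm n^{-1/2}$. We settle the general problem. For a centered, variance-one entry law $\xi$ and any limiting aspect ratio in $(0,\infty)$, the bridge limit holds in every direction if and only if $\E\xi^4=3$. When $\E\xi^4<\infty$, it holds along a given sequence of directions if and only if $(\E\xi^4-3)\sum_ix_i^4\to0$. For Silverstein's directions, much heavier tails are allowed. Under symmetry, the limit is equivalent to attraction to the normal law. Without symmetry, it holds on every interval $[0,t_*]$ with $t_*<1$ provided that $u^{5/2}\P(|\xi|>u)\to0$, and the exponent $5/2$ cannot be lowered. The proofs extend the projection and sign-symmetrization method that Li, Pan and Zhou developed for Hotelling's statistic from the null space to all spectral subspaces.
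\end{abstract}

\section{Introduction}

The eigenvectors of a sample covariance matrix are the basic output of principal component analysis. Let $\mathbf X$ be an $n\times N$ matrix of independent copies of a real random variable $\xi$. Let $\bu_1,\ldots,\bu_n$ be orthonormal eigenvectors of $\mathbf M=N^{-1}\mathbf X\mathbf X^\top$, in increasing order of the eigenvalues. For a deterministic unit vector $\x\in\mathbb R^n$, define
\begin{equation}\label{eq:W}
W_n(t)=\sqrt{\frac n2}\sum_{k\le nt}\Big(\langle\bu_k,\x\rangle^2-\frac1n\Big),\qquad 0\le t\le1.
\end{equation}
If $\xi$ is standard normal, the eigenvector matrix is Haar distributed and the vector of overlaps is uniform on the sphere. Donsker's theorem then gives
\begin{equation}\label{eq:bridge}
W_n\Rightarrow\W\quad\text{in }D[0,1],
\end{equation}
where $\W$ is a standard Brownian bridge.

Without rotational invariance, the distribution of the eigenvectors is unknown. \citet{S81} proposed the validity of \eqref{eq:bridge} in all directions as a way of expressing that they are asymptotically Haar. He showed that polynomial statistics of the process have the predicted limits in all directions when $\xi$ is standardized with $\E\xi^4=3$ \citep{S89}. What remained was tightness. \citet{S90} proved it when $\xi$ is symmetric with a finite fourth moment and every coordinate of $\x$ is $\pm n^{-1/2}$. The problem is discussed in \citet[Chapter~10]{BS10}. To our knowledge, it has remained open for general directions and for nonsymmetric laws.

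Later work either smooths the process or strengthens the assumptions. \citet{BMP07} and \citet{PZ08} proved central limit theorems for analytic test functions. \citet{Yang24} treated test functions with H\"older continuous derivatives under higher moments. \citet{BPZ14} obtained the analogue of \eqref{eq:bridge} for Wigner matrices whose entries have all moments and match the Gaussian law to fourth order. For the spectral distribution weighted by the overlaps, \citet{XYY20} improved the rates of \citet{XQB13} to $n^{-1/2+\epsilon}$ under eight moments. The loss $n^\epsilon$ prevents such a bound from giving tightness.

Our starting point is the work of \citet{LPZ26} on Hotelling's $T^2$. They express that statistic through $\mathbf 1^\top\mathbf P\mathbf 1$, where $\mathbf P$ projects onto the null space of the data. Under symmetry, random signs reduce its distribution to the diagonal of $\mathbf P$. Without symmetry, they compare the data with their sign symmetrization. For $n>N$ and $\x=n^{-1/2}\mathbf 1$, their quantity is, up to normalization, the single value $W_n(1-N/n)$. They do not study the eigenvector process, but this observation leads to the question: under what conditions on $\xi$ and $\x$ does \eqref{eq:bridge} hold?

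We answer it for arbitrary directions in Theorem~\ref{thm:general}. Among standardized laws, Silverstein's criterion is met exactly when $\E\xi^4=3$. Neither symmetry nor any higher moment is needed, and the ratio $n/N$ may tend to one. For directions with coordinates $\pm n^{-1/2}$, we go below the fourth moment. Theorem~\ref{thm:sym} gives a necessary and sufficient condition under symmetry. Theorem~\ref{thm:five} shows that, without symmetry, the tail exponent $5/2$ found by \citet{LPZ26} for the null space governs the process on $[0,1)$.

Section~\ref{sec:main} contains the statements and the strategy. The symmetric case is proved in Section~\ref{sec:sym}. Section~\ref{sec:res} reduces the other cases to a resolvent estimate, which Sections~\ref{sec:five} and~\ref{sec:general} establish. Auxiliary proofs are in Appendix~\ref{app:aux}, and the results quoted from the literature are stated in Appendix~\ref{app:tech}.

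\textbf{Notation.} The constants $c,C>0$ may depend on the entry law, the limiting aspect ratio, the spectral domain and the order of the moment considered. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_{\rm F}$ for the Frobenius norm, $\|\cdot\|_{\max}$ for the largest modulus of an entry, and $\|U\|_p=(\E|U|^p)^{1/p}$. An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $K$, it fails with probability at most $N^{-K}$ for large $N$, uniformly in all parameters. We write $U\prec a$ if $|U|\le N^\epsilon a$ w.o.p.\ for every $\epsilon>0$. For a variable bounded by a power of $N$, restricting to such an event changes the expectation by $O(N^{-K})$ for every $K$. We use this without further comment.

\section{Main results}\label{sec:main}

\subsection{Basic definitions}

The law of $\xi$ is fixed and nondegenerate, and $N=N(n)$ satisfies
\[
y_n=n/N\to y\in(0,\infty).
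\]
Let $\lambda_1\le\cdots\le\lambda_n$ be the eigenvalues of $\mathbf M$. Following \citet{S90}, we choose the orthonormal basis of each eigenspace uniformly at random. Set
\[
F_n(\lambda)=\frac1n\#\{k:\lambda_k\le\lambda\},\qquad
F_n^{\x}(\lambda)=\sum_{k:\lambda_k\le\lambda}\langle\bu_k,\x\rangle^2,
\]
so that $W_n(F_n(\lambda))=\sqrt{n/2}\,(F_n^{\x}-F_n)(\lambda)$. The Marchenko--Pastur distribution function is denoted by $F_y$. Its only possible atom is at zero, with mass $t_0=(1-1/y)_+$. The spectral projections and their diagonal errors are
\[
\Pi_t=\sum_{k\le nt}\bu_k\bu_k^\top,\qquad
d_t(i)=\Pi_t(i,i)-\frac{\lfloor nt\rfloor}n,\qquad
\delta_n(t)=\frac1n\sum_{i=1}^nd_t(i)^2.
\]
We call $\x$ a \emph{sign vector} if all its coordinates equal $\pm n^{-1/2}$. We write $\xi\in\DAN$ if $\xi$ is in the domain of attraction of the normal law. Equivalently,
\begin{equation}\label{eq:DAN}
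s\,\P(\xi^2>s)/\E[\xi^2;\xi^2\le s]\to0\qquad(s\to\infty).
\end{equation}

\subsection{Arbitrary directions}

\begin{theorem}\label{thm:general}
Suppose that $\E\xi=0$ and $\E\xi^2=1$.
\begin{itemize}
\item[(a)] If $\E\xi^4<\infty$, then $\sup_\lambda|F_n^{\x}(\lambda)-F_n(\lambda)|=O_{\P}(n^{-1/2})$ for every sequence of unit vectors. Moreover, \eqref{eq:bridge} holds if and only if
\begin{equation}\label{eq:kurt}
(\E\xi^4-3)\sum_{i=1}^nx_i^4\to0.
\end{equation}
\item[(b)] The limit \eqref{eq:bridge} holds for every sequence of unit vectors if and only if $\E\xi^4=3$.
\end{itemize}
\end{theorem}

In particular, under a finite fourth moment the bridge limit holds whenever $\max_i|x_i|\to0$. This removes the symmetry assumption from the theorem of \citet{S90}.

\subsection{The symmetric case}

For sign vectors and symmetric laws, no moment assumption needs to be made in advance.

\begin{theorem}\label{thm:sym}
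Let $\xi$ be symmetric about zero and let $\x$ be a sign vector. The following are equivalent:
\begin{itemize}
\item[(i)] $\xi\in\DAN$;
\item[(ii)] $\E\delta_n(t)\to0$ for every $t\in[0,1]$;
\item[(iii)] $W_n\Rightarrow\W$ in $D[0,1]$.
\end{itemize}
\end{theorem}

\subsection{The nonsymmetric case}

\begin{theorem}\label{thm:five}
Suppose that $\E\xi=0$, $\E\xi^2=1$ and
\begin{equation}\label{eq:tail}
\lim_{u\to\infty}u^{5/2}\P(|\xi|>u)=0.
\end{equation}
If $\x$ is a sign vector, then $W_n\Rightarrow\W$ in $D[0,t_*]$ for every $t_*<1$.
\end{theorem}

When the fourth moment is infinite, eigenvalues can appear above the Marchenko--Pastur support. Our argument does not control the partial sums among them, and Theorem~\ref{thm:five} makes no claim about uniformity near $t=1$. The tail condition is sharp in the following sense.

\begin{example}
Let $y>1$ and $\x=n^{-1/2}\mathbf 1$, and let $\xi$ be a centered, standardized Pareto variable of index $\alpha\in(2,5/2]$. If $\mathbf P$ projects onto $\ker\mathbf X^\top$, then
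\[
W_n(1-N/n)=\big(\mathbf 1^\top\mathbf P\mathbf 1-(n-N)\big)/\sqrt{2n}.
\]
By \citet[Example~2.5]{LPZ26}, this variable does not converge to $N(0,t_0(1-t_0))$. Hence the conclusion of Theorem~\ref{thm:five} fails for $t_*>t_0$.
\end{example}

\subsection{Proof strategy}

\subsubsection{The symmetric case}
Random row signs turn $W_n$ into a Rademacher quadratic form, which is the source of tightness in \citet{S90}. Its covariance differs from that of the bridge by a term involving only the diagonals of the $\Pi_t$. We relate these diagonals to $\DAN$ by adapting the argument of \citet{LPZ26} for the null space.

\subsubsection{The nonsymmetric case}
We compare $\mathbf X$ with its sign symmetrization, as \citet{LPZ26} do. Their Laplace integral for the denominator is tied to a positive quadratic form, whereas tightness requires spectral parameters at distance $o(n^{-1/2})$ from the spectrum. We replace it by an exact parity argument. Since $\mathbf M$ is unchanged when a column changes sign, asymmetry acts only through \emph{pairs} of entries in one column. There are $O(N^3)$ such pairs. Each has signed weight $o(N^{-5/2})$ and, on average, moves the statistic by $O(N^{-1/2})$. This count explains the exponent $5/2$.

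\subsubsection{Arbitrary directions}
Signs alone give no information when $\x$ is a coordinate vector. Here we keep the other ingredients of \citet{LPZ26}, the rank-one recursion and the control of the coordinates of the projected direction. We truncate each row at a level adapted to the corresponding coordinate of $\x$. The effect of a single column is then no larger than the fluctuation to be estimated. Consequently, moments of every order can be bounded using only four moments of the entries, with no loss of a power of $N$.

Several devices are borrowed from the theory of local laws. Conditioning on the positions of the large entries follows \citet{Agg19}. Interpolation by mixtures and induction over scales follow \citet{KY17}. Recursive moment estimates appear in \citet{LS18} and \citet{HKR18}. The inversion inequality in Appendix~\ref{app:criterion} is a form of the formula of \citet{Pl63}.

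\section{Proof of the symmetric case}\label{sec:sym}

Let $\varepsilon_1,\ldots,\varepsilon_n$ be Rademacher variables, independent of each other and of the data. Multiplying row $i$ by $\varepsilon_i$ preserves the law of $\mathbf X$ and multiplies coordinate $i$ of every eigenvector by $\varepsilon_i$. Thus, as processes,
\begin{equation}\label{eq:chaos}
W_n(t)\stackrel d=\frac1{\sqrt{2n}}\sum_{i\ne j}\varepsilon_i\varepsilon_j\Pi_t(i,j).
\end{equation}
Lemma~\ref{lem:rad} gives $\E|W_n(t)-W_n(s)|^4\le C|t-s|^2$ for $s,t\in n^{-1}\mathbb Z\cap[0,1]$. Hence $W_n$ is tight, and $W_n(t)^2$ is uniformly integrable. Given the eigenvectors, the covariance of the right side of \eqref{eq:chaos} is
\[
s\wedge t-st-\frac1n\sum_id_s(i)d_t(i)+O(1/n).
\]
If (iii) holds, the variances converge to $t(1-t)$, and (ii) follows. If (ii) holds, apply the normal approximation in Lemma~\ref{lem:rad} conditionally to linear combinations of the values of \eqref{eq:chaos}. Their matrices have operator norm $O(n^{-1/2})$, so (iii) follows. It remains to compare (i) and (ii).

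\subsection{Sufficiency of DAN}
Let $\ell(a)=\E[\xi^2;|\xi|\le a]$, and choose $a_N\to\infty$ with $N\ell(a_N)/a_N^2\to1$. Then $N\P(|\xi|>a_N)\to0$ and $\E[\xi^4;|\xi|\le a_N]=o(N\ell(a_N)^2)$. The eigenvectors are scale invariant, so we divide $\mathbf X$ by $\sqrt{\ell(a_N)}$. Truncating the original entries at $a_N$ changes $o_\P(N)$ of them. It leaves centered, variance-one entries with fourth moment $o(N)$.

Fix $z$ with $\Im z>0$. For the truncated matrix, the Marchenko--Pastur theorem applies. The Schur complement formula expresses $(\mathbf M-z)^{-1}_{ii}$ through a quadratic form in row $i$, whose conditional variance tends to zero by the fourth-moment bound. Removing a row changes the normalized trace by $O(1/N)$. Therefore
\[
\frac1n\sum_i\Big|(\mathbf M-z)^{-1}_{ii}-\int\frac{dF_y(\lambda)}{\lambda-z}\Big|\to0\quad\text{in probability}.
\]
A perturbation of rank $r$ changes this average by $O(r/n)$, so the statement also holds before truncation. Thus, for a uniformly chosen $i$, both $F_n^{\mathbf e_i}$ and $F_n$ converge weakly in probability to $F_y$.

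For $t_0<t<1$, enclose $\Pi_t$ between spectral projections at fixed levels on either side of $F_y^{-1}(t)$. This gives $d_t(i)\to0$ in probability. Next suppose $y>1$, and let $\mathbf P$ project onto $\ker\mathbf M$. By monotonicity, $(P_{ii}-t_0)_+\to0$ in probability. Since $\tr\mathbf P\ge n-N$, it follows that $P_{ii}\to t_0$ and $\tr\mathbf P/n\to t_0$. For $0<t<t_0$, the random choice of basis makes $\Pi_t(i,i)$ equal to $P_{ii}$ times a beta variable that converges to $t/t_0$. Monotonicity in $t$ covers the remaining values, and (ii) follows by bounded convergence.

\subsection{Necessity of DAN}
Assume (ii). By monotonicity, $\sup_t|d_t(1)|\to0$ in probability. For any $\tau=\tau_n>0$, put $\mathbf K=\tau(\mathbf X\mathbf X^\top+\tau)^{-1}$. Summation by parts gives
\begin{equation}\label{eq:Kconc}
|K_{11}-n^{-1}\tr\mathbf K|\le\sup_t|d_t(1)|\to0\quad\text{in probability}.
\end{equation}
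If \eqref{eq:DAN} fails, there are $s_k\to\infty$ such that $q_k=\P(\xi^2>s_k)$ satisfies $s_kq_k\ge c\,\E[\xi^2;\xi^2\le s_k]$. Take $n=\lfloor b/q_k\rfloor$ with $b>0$ small. By truncation and Markov's inequality, each row and each column has squared norm at most $s_k/100$ with probability at least $1/2$. Let $\tau=s_k/10$.

For a row of squared norm at most $s_k/100$, Jensen's inequality gives $K_{ii}\ge10/11$. With probability tending to one, a third of the rows are of this kind. By \eqref{eq:Kconc} and exchangeability, $n^{-1}\tr\mathbf K\ge10/11-o_\P(1)$.

On the other hand, with probability at least $1-(1-q_k/2)^N\ge c$, some column $\mathbf X_\mu$ has $X_{1\mu}^2>s_k$ while its other entries have squared sum at most $s_k/100$. Since $\mathbf X\mathbf X^\top-\mathbf X_\mu\mathbf X_\mu^\top$ is positive semidefinite, on this event
\[
1-K_{11}\ge\frac{X_{1\mu}^2}{\|\mathbf X_\mu\|^2+\tau}\ge\frac1{1.11}.
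\]
This contradicts \eqref{eq:Kconc} and completes the proof of Theorem~\ref{thm:sym}.\qed

\section{Reduction to a resolvent estimate}\label{sec:res}

Let $\V=N^{-1/2}\mathbf X=(v_{i\mu})$. Write $I_1$ for the row indices $i,j$ and $I_2$ for the column indices $\mu$. For $w=E+\mathrm i\eta$ with $\eta>0$, set
\[
\mathbf H=\begin{pmatrix}0&\V\\ \V^\top&0\end{pmatrix},\qquad
\G=(\mathbf H-w)^{-1},\qquad
m_1=\frac1n\sum_iG_{ii},\qquad m_2=\frac1N\sum_\mu G_{\mu\mu}.
\]
Counting zero eigenvalues gives
\begin{equation}\label{eq:m12}
m_2=y_nm_1-(1-y_n)/w.
\end{equation}
Extend $\x$ by zero on $I_2$, and write $G_{xx}=\x^\top\G\x$ and $G_{ax}=(\G\x)_a$. Let $\mathbf J$ be the coordinate projection onto $I_1$ and $\B=\x\x^\top-\mathbf J/n$. The $I_1$ block of $\G$ is $f_w(\mathbf M)$, where $f_w(\lambda)=w/(\lambda-w^2)$. Our basic quantity is
\begin{equation}\label{eq:Z}
Z(w)=\sqrt n\,(G_{xx}-m_1)=\sqrt n\tr(\B\G)=-\sqrt2\int_0^\infty W_n(F_n(\lambda))f_w'(\lambda)\,d\lambda.
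\end{equation}
Define $Z_\infty(w)$ by the last expression with $\W(F_y(\lambda))$ in place of $W_n(F_n(\lambda))$.

For $T\subset I_1\cup I_2$, let $\G^{(T)}$ be the resolvent after deleting the indices in $T$, padded with zeros. Define $m_k^{(T)}$ and $Z^{(T)}=\sqrt n\tr(\B\G^{(T)})$ from it. For $a\in T$, let $\h_a$ be column $a$ of $\mathbf H$ with its coordinates in $T$ set to zero. Let $\Phi$ have the columns $\mathbf e_a-\G^{(T)}\h_a$, $a\in T$. The Schur complement formula reads
\begin{equation}\label{eq:schur}
\G=\G^{(T)}+\Phi\G_{TT}\Phi^\top,\qquad
\G_{TT}=(\mathbf H_{TT}-w-\Sigma_T)^{-1},\qquad
\Sigma_T=(\h_a^\top\G^{(T)}\h_b)_{a,b\in T}.
\end{equation}
We also use the rank bound and, for real $\bu$, the Ward identity:
\begin{equation}\label{eq:ward}
|m_k-m_k^{(T)}|\le\frac{C|T|}{N\eta},\qquad \|\G\bu\|^2=\frac{\Im(\bu^\top\G\bu)}\eta.
\end{equation}

Fix $E_*>0$ and a sufficiently small $c_0>0$, and put
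\[
\eta_0=N^{-0.51},\qquad
\cD=\{E+\mathrm i\eta:\ |E|\le E_*,\ \eta_0/2\le\eta\le2,\ |w|\ge c_0|1-y_n|/2\}.
\]
Call $\V$ \emph{admissible} if its entries are independent and centered, have variance $1/N$, and satisfy $\P(\sqrt N|v_{i\mu}|>u)\le Cu^{-5/2}$ for all $u>0$. We work in one of two regimes:
\begin{itemize}
\item[(A)] $E_*<1+\sqrt y$;
\item[(B)] $E_*$ is arbitrary, and $|v_{i\mu}|\le\tau_N$ for a deterministic $\tau_N\to0$.
\end{itemize}

An entry is \emph{large} if its modulus exceeds $N^{-1/20}$. This has probability $O(N^{-9/8})$. The large entries form a bipartite graph on $I_1\cup I_2$, whose connected components, including isolated vertices, we call \emph{clusters}. Given the positions and values of the large entries, the others are independent. Integration of the tail bound shows that their conditional moments satisfy
\begin{equation}\label{eq:small}
|\E v|\le CN^{-1.175},\qquad \E v^2=N^{-1}\big(1+O(N^{-1/5})\big).
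\end{equation}
Let $\mathbf D_T$ be the diagonal matrix with entries $m_1$ on $T\cap I_1$ and $m_2$ on $T\cap I_2$. The following bounds are proved in Appendix~\ref{app:entries}.

\begin{proposition}\label{prop:entries}
Let $\V$ be admissible, in regime (A) or (B). All clusters have size $\prec1$. W.o.p., the following holds for all $w\in\cD$ and all unions $T$ of at most three clusters, including $T=\emptyset$. The quantities $|m_1|$, $|m_2|$, $|w+m_2|$ and $|w+y_nm_1|$ lie in $[c,C]$, and
\[
\|\G^{(T)}\|_{\max}\le C,\qquad\|\G_{TT}\|\le C,\qquad
\|w+\Sigma_T+\mathbf D_T^{-1}\|\le N^{-0.04}.
\]
In regime (A), $\|(\mathbf A+\mathbf D_S^{-1})^{-1}\|\le C$ for every index set $S$ and every real symmetric $\mathbf A$ on $S$ whose two diagonal blocks vanish. In regime (B), $|G_{aa}|\ge c$ for all $a$.
\end{proposition}

The next proposition turns a moment bound for $Z$ into convergence of the process. Its proof is in Appendix~\ref{app:criterion}.

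\begin{proposition}\label{prop:criterion}
Let $\E\xi=0$ and $\E\xi^2=1$. Suppose that, with probability tending to one, $\V$ coincides with an admissible matrix in regime (A) or (B) for which
\begin{equation}\label{eq:goal}
\|Z(w)\|_p\le C_p\,\eta^{-19/20},\qquad w\in\cD,\quad p=2,4,\ldots.
\end{equation}
Fix $|1-\sqrt y|<E'<E_*$. Then $\sup_{\lambda\le E'^2}|F_n^\x-F_n|(\lambda)=O_\P(n^{-1/2})$. Suppose also that $Z\to Z_\infty$ jointly in distribution at every finite set of fixed points lying in $\cD$ for large $n$. Then $W_n\Rightarrow\W$ in $D[0,t_*]$ for $t_*<F_y(E'^2)$. If in addition $\P(\lambda_n\le E'^2)\to1$, one may take $t_*=1$.
\end{proposition}

In proving \eqref{eq:goal}, we may assume a weak bound on $G_{xx}$.

\begin{lemma}\label{lem:descent}
Consider a family of admissible matrices in regime (A) or (B). Suppose that, for $w\in\cD$ and $1\le\Lambda\le N^{0.01}$, the hypothesis
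\begin{equation}\label{eq:hyp}
|G_{xx}(w)|\le\Lambda\quad\text{w.o.p., uniformly over the family,}
\end{equation}
implies $\|Z(w)\|_p\le C_p\Lambda(\eta^{-3/4}+N^{-0.035}\eta^{-1})$ for every even $p$, uniformly over $w$ and the family. Then \eqref{eq:hyp} holds on $\cD$ with a constant $\Lambda$, and \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
The assumed bound is $O(N^{0.485})$. By Markov's inequality and Proposition~\ref{prop:entries}, it improves \eqref{eq:hyp} to $|G_{xx}|\le C$. For $\eta\le\eta'$, the resolvent and Ward identities give
\[
|G_{xx}(E+\mathrm i\eta)|\le2(\eta'/\eta)\,|G_{xx}(E+\mathrm i\eta')|.
\]
Hypothesis \eqref{eq:hyp} with $\Lambda=N^{0.01}$ is trivial for $\eta\ge N^{-1/200}$. The last two facts extend it from $\eta\ge N^{-k/200}$ to $\eta\ge N^{-(k+1)/200}$, and boundedly many steps cover $\cD$. Finally, use the assumed bound with $\Lambda$ constant and note that $N^{-0.035}\le C\eta^{1/20}$ on $\cD$.
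\end{proof}

\section{Proof of the nonsymmetric case}\label{sec:five}

Assume the hypotheses of Theorem~\ref{thm:five}, and work in regime (A). Let $P$ be the law of $v=\xi/\sqrt N$ and $\check P$ its reflection. For $-1\le s\le1$, set
\[
P_s=\tfrac12(P+\check P)+sQ,\qquad Q=\tfrac12(P-\check P).
\]
For $\bs\in[-1,1]^N$, let $\E_\bs$ refer to the matrix with independent entries whose column $\mu$ has entry law $P_{s_\mu}$. These matrices form an admissible family. The choice $\bs=\mathbf 1$ gives $\V$, and $\bs=\mathbf 0$ gives its sign symmetrization.

By \eqref{eq:tail}, $\epsilon_N:=N^{5/2}(\E\min(|v|,|v|^3))^2\to0$. Since $\E v=0$,
\[
\int f\,dQ=\E\big[\tfrac12(f(v)-f(-v))-f'(0)v\big].
\]
Applying Taylor's theorem to this identity in each variable, we obtain, for smooth bounded $f$,
\begin{equation}\label{eq:QQ}
\Big|\iint f(v_1,v_2)\,Q(dv_1)Q(dv_2)\Big|\le C\epsilon_NN^{-5/2}\max_{k,l\in\{1,3\}}\sup|\partial_1^k\partial_2^lf|.
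\end{equation}

\subsection{The projected direction}

\begin{lemma}\label{lem:deloc}
Assume \eqref{eq:hyp}. For every union $T$ of at most three clusters, $\q=\Phi^\top\x$ and $\Omega=\Phi^\top\B\Phi$ satisfy $\|\q\|^2+\|\Omega\|\prec\Lambda/(N\eta)$.
\end{lemma}

\begin{proof}
Let $\bu=\G^{(T)}\x$ and $\theta=\|\G\x\|_{\max}$. By \eqref{eq:schur}, $\bu=\G\x-\G_{\cdot T}\q$. Proposition~\ref{prop:entries} and \eqref{eq:ward} give
\[
\|\bu\|_{\max}\prec\theta+\|\q\|,\qquad\|\bu\|\prec\eta^{-1/2}(\Lambda^{1/2}+\|\q\|).
\]
We have $q_a=x_a-\h_a^\top\bu$, and $\h_a$ contains no large entry. Lemma~\ref{lem:lde} therefore yields
\[
\|\q\|\prec N^{-1/2}+N^{-1/20}(\theta+\|\q\|)+(N\eta)^{-1/2}(\Lambda^{1/2}+\|\q\|).
\]
Absorb the terms $\|\q\|$ on the right. Since $(\G\x)_T=\G_{TT}\q$, taking the maximum over clusters shows that $\theta\prec(\Lambda/(N\eta))^{1/2}$. The same bound follows for $\|\q\|$. Finally, $\|\G^{(T)}\h_a\|^2=\Im(\Sigma_T)_{aa}/\eta\le C/\eta$, so $\|\Omega\|\le\|\q\|^2+\|\Phi\|^2/n\prec\Lambda/(N\eta)$.
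\end{proof}

\subsection{Comparison with the symmetrized matrix}

\begin{lemma}\label{lem:compare}
Assume \eqref{eq:hyp} uniformly in $\bs$, and put $\kappa=\Lambda N^{-0.035}/\eta$. For even $p$, let $M_p=\sup_\bs(\E_\bs|Z(w)|^p)^{1/p}$. Then
\begin{equation}\label{eq:compare}
\sup_\bs\big|\E_\bs|Z(w)|^p-\E_{\mathbf 0}|Z(w)|^p\big|\le C_p(\epsilon_N+\kappa)(M_p+\kappa)^{p-1}.
\end{equation}
Moreover, $\E_{\mathbf 1}\varphi-\E_{\mathbf 0}\varphi\to0$ whenever $\varphi$ is a bounded smooth function, with bounded derivatives, of the values of $Z$ at finitely many fixed points of $\cD$.
\end{lemma}

\begin{proof}
Let $\varphi(z)=|z|^p$ and $g(\bs)=\E_\bs\varphi(Z)$. The variable $Z$ is unchanged when a column changes sign, so the polynomial $g$ is even in each $s_\mu$. Hence $\sup|\partial_\mu g|\le\sup|\partial_\mu^2g|$, and
\begin{equation}\label{eq:pairs}
|g(\bs)-g(\mathbf 0)|\le Nn^2\sup_{\bs,\,\mu,\,i\ne j}\Big|\E_\bs\iint\varphi(Z)\,Q(dv_{i\mu})Q(dv_{j\mu})\Big|.
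\end{equation}
Here $\E_\bs$ integrates over all entries other than the two displayed ones.

Let $S=\{i,j,\mu\}$, and let $T$ be the union of the clusters meeting $S$. None of $T$, $\G^{(T)}$, $\Sigma_T$, $\Omega$ and $\G^{(S)}$ depends on the two entries. Applying \eqref{eq:schur} to $\G$ and to $\G^{(S)}$, with $T'=T\setminus S$, gives
\[
Z=Z^{(S)}+\Delta,\qquad
\Delta=\sqrt n\tr(\G_{TT}\Omega)-\sqrt n\tr\big(\G^{(S)}_{T'T'}\Omega_{T'T'}\big).
\]
By Proposition~\ref{prop:entries}, w.o.p.\ $\G^{(S)}_{T'T'}$ is bounded, and $\G_{TT}$ is bounded \emph{for all real values} of $v_{i\mu}$ and $v_{j\mu}$. Derivatives of $\G_{TT}$ in these variables are products of copies of $\G_{TT}$ and bounded matrices. By Lemma~\ref{lem:deloc}, $\Delta$ and its derivatives of order at most six are therefore $\prec\psi$, uniformly in the two entries, where
\[
\psi=\Lambda N^{-1/2}\eta^{-1}.
\]
In particular, $\|Z^{(S)}\|_p\le M_p+\kappa$. Keeping only the part $\q\q^\top$ of $\Omega$ shows in the same way that $|G^{(S)}_{xx}|\prec\Lambda$.

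Expand $\varphi(Z)=\varphi(Z^{(S)})+D\varphi(Z^{(S)})[\Delta]+\mathrm{Rem}$, where $D\varphi$ is the real differential. The first term integrates to zero against $Q$. The derivatives of $\mathrm{Rem}$ are $\prec\psi^2(|Z^{(S)}|+\psi)^{p-2}$. By \eqref{eq:QQ}, its contribution to \eqref{eq:pairs} is at most
\[
N^{1/2+\epsilon}\psi^2(M_p+\kappa)^{p-2}\le C\kappa^2(M_p+\kappa)^{p-2},
\]
where $\epsilon>0$ is arbitrarily small.

For the linear term, let $\mathcal A=\{T=S\}$. This event is independent of $\G^{(S)}$, and $\P(\mathcal A^c)\le CN^{-1/8}$. Since $N^{1/2}\psi=\Lambda/\eta$, the contribution of $\mathcal A^c$ is at most $C\kappa(M_p+\kappa)^{p-1}$.

On $\mathcal A$ we have $\Delta=\sqrt n\tr(\G_{SS}\Omega)$. Replace $\G_{SS}$ by
\[
\widehat\G=\big(\mathbf H_{SS}+\operatorname{diag}(m_1^{(S)},m_1^{(S)},m_2^{(S)})^{-1}\big)^{-1}.
\]
By Proposition~\ref{prop:entries} and \eqref{eq:ward}, the error and its derivatives are $O(N^{-0.04})$ w.o.p. The replacement thus costs at most $C\kappa(M_p+\kappa)^{p-1}$.

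Changing the sign of $v_{i\mu}$ conjugates $\widehat\G$ by $\operatorname{diag}(-1,1,1)$, and similarly for $v_{j\mu}$. Only the entries $(i,j)$ and $(j,i)$ are odd in both variables. Since $Q$ is odd,
\[
\iint\tr(\widehat\G\Omega)\,dQ\,dQ=2\gamma\,\Omega_{ij},
\]
where $\gamma$ is a function of $\G^{(S)}$ and $|\gamma|\le C\epsilon_NN^{-5/2}$ w.o.p. Given $\mathcal A$ and $\G^{(S)}$, the vectors $\h_i$ and $\h_j$ are independent. Their means $\bar\h_i,\bar\h_j$ have norm at most $N^{-5/8}$ by \eqref{eq:small}. Therefore
\[
\E[\Omega_{ij}\mid\mathcal A,\G^{(S)}]=(\mathbf e_i-\G^{(S)}\bar\h_i)^\top\B(\mathbf e_j-\G^{(S)}\bar\h_j),
\]
and w.o.p.\ this has modulus at most
\[
\frac2n+2N^{-5/4}\|\G^{(S)}\x\|^2+\frac{N^{-5/4}}{n\eta^2}\le\frac CN+\frac{N^{-5/4+\epsilon}\Lambda}\eta.
\]
Multiplying by $Nn^2\sqrt n\,|\gamma|$, we see that the remaining contribution is at most $C(\epsilon_N+\kappa)(M_p+\kappa)^{p-1}$. This proves \eqref{eq:compare}.

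For a bounded smooth $\varphi$, the same expansion applies, with constants in place of the powers of $|Z^{(S)}|+\psi$. At fixed points we can take $\Lambda=O(1)$, and the total error is $O(\epsilon_N+N^{-0.035})$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:five}}
For $\bs=\mathbf 0$, random row signs give $Z\stackrel d=n^{-1/2}\sum_{i\ne j}\varepsilon_i\varepsilon_jG_{ij}$. Also $\sum_{i,j}|G_{ij}|^2\le n\Im m_1/\eta$. By Lemma~\ref{lem:rad} and Proposition~\ref{prop:entries}, $\E_{\mathbf 0}|Z|^p\le C_p\eta^{-p/2}$. Under \eqref{eq:hyp}, Lemma~\ref{lem:compare} gives
\[
M_p^p\le C_p\eta^{-p/2}+C_p(1+\kappa)(M_p+\kappa)^{p-1},
\]
so that $M_p\le C_p(\eta^{-1/2}+\kappa)$. Lemma~\ref{lem:descent} now yields \eqref{eq:goal}.

Theorem~\ref{thm:sym} and \eqref{eq:Z} show that $Z\to Z_\infty$ at fixed points for the symmetrized matrix. The last assertion of Lemma~\ref{lem:compare} transfers this to $\V$. Given $t_*<1$, choose $E'<E_*<1+\sqrt y$ with $F_y(E'^2)>t_*\vee t_0$, and apply Proposition~\ref{prop:criterion}.\qed

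\section{Proof for arbitrary directions}\label{sec:general}

\subsection{Truncation adapted to the direction}
Assume $\E\xi^4<\infty$, and define
\[
k_a=(1+Nx_a^2)^{-1/4},\qquad a\in I_1\cup I_2.
\]
Then $k_\mu=1$ and $k_a|x_a|\le N^{-1/4}$. The next lemma is proved in Appendix~\ref{app:trunc}.

\begin{lemma}\label{lem:trunc}
There are $\tau_N\to0$ and a matrix, equal to $\V$ with probability tending to one, whose entries are independent and satisfy
\[
\E v_{i\mu}=0,\qquad\E v_{i\mu}^2=1/N,\qquad\E v_{i\mu}^4\le C/N^2,\qquad|v_{i\mu}|\le\tau_Nk_i.
\]
\end{lemma}

Until the end of Section~\ref{sec:rec}, we work with this matrix. It is admissible in regime (B), and we take $E_*>E'>1+\sqrt y$. Assume \eqref{eq:hyp}, and set
\[
\rho=\Lambda N^{-1/2}\eta^{-3/4}.
\]
Since $\eta\ge N^{-2/3}$ on $\cD$, we have $\Lambda N^{-1}\eta^{-3/2}\le\rho\le\Lambda$.

\begin{lemma}\label{lem:jump}
W.o.p., $\max_\mu|G_{\mu x}|^2\le C\rho$.
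\end{lemma}

\begin{proof}
Let $\theta=\max_ak_a|G_{ax}|$. Fix $a$, take $T=\{a\}$ in \eqref{eq:schur}, and let $\bu=\G^{(T)}\x$. Then
\[
G_{ax}=G_{aa}(x_a-\h_a^\top\bu),\qquad\bu=\G\x-\G\mathbf e_a\,G_{ax}/G_{aa}.
\]
By Proposition~\ref{prop:entries} and \eqref{eq:ward}, w.o.p.
\[
\max_bk_b|u_b|\le\theta+C|G_{ax}|,\qquad\|\bu\|\le\eta^{-1/2}(\Lambda^{1/2}+C|G_{ax}|).
\]
The vector $\h_a$ is independent of $\bu$, and its $b$-th coordinate is bounded by $\tau_Nk_b$. Fix $K$ and a small $\epsilon>0$. Bennett's inequality \eqref{eq:bennett} shows that, outside an event of probability $N^{-K}$,
\[
|\h_a^\top\bu|\le C_K\big(\tau_N\max_bk_b|u_b|+N^{\epsilon-1/2}\|\bu\|\big).
\]
As $C_K\tau_N\to0$, the resulting multiples of $|G_{ax}|$ can be absorbed on the left. Hence
\[
|G_{ax}|\le C|x_a|+o(1)\theta+N^{2\epsilon}(\Lambda/(N\eta))^{1/2}.
\]
Multiply by $k_a$ and take the maximum over $a$. This gives $\theta\le CN^{-1/4}+2N^{2\epsilon}(\Lambda/(N\eta))^{1/2}\le C\rho^{1/2}$, with $C$ independent of $K$.
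\end{proof}

\subsection{The column recursion}\label{sec:rec}

\begin{lemma}\label{lem:moments}
For every even $p$, $\|Z(w)\|_p\le C_p\Lambda\eta^{-3/4}$.
\end{lemma}

\begin{proof}
For a column index $\mu$, let $\bv$ be the corresponding column of $\V$, let $\R$ be the $I_1$ block of $\G^{(\mu)}$, and put $\mathbf t=\R\x$. We suppress the dependence of these objects on $\mu$, and regard $\B$ as acting on $I_1$. Define
\[
\beta_\mu=-G_{\mu\mu}=\frac1{w+\bv^\top\R\bv},\qquad
U_\mu=\bv^\top\B\R\bv-\frac{\tr(\B\R)}N,\qquad
\Delta_\mu=\tr(\B\G)-\tr(\B\R).
\]
By \eqref{eq:schur}, $G_{xx}-G^{(\mu)}_{xx}=-\beta_\mu(\bv^\top\mathbf t)^2=G_{\mu x}^2/G_{\mu\mu}$. Proposition~\ref{prop:entries}, Lemma~\ref{lem:jump} and \eqref{eq:ward} imply that, w.o.p.,
\begin{equation}\label{eq:Delta}
c\le|\beta_\mu|\le C,\qquad|\Delta_\mu|\le C|\bv^\top\mathbf t|^2+\frac C{N\eta}\le C\rho.
\end{equation}
Since $\tr\B=0$, we have $w\tr(\B\G)=\tr(\B\mathbf H\G)=\sum_\mu\beta_\mu\bv^\top\B\R\bv$. Using $N^{-1}\sum_\mu\beta_\mu=-m_2$, we obtain
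\begin{equation}\label{eq:Y}
Y:=(w+m_2)\tr(\B\G)=\sum_\mu\beta_\mu U_\mu-\frac1N\sum_\mu\beta_\mu\Delta_\mu.
\end{equation}
The last term is $O(\rho)$ w.o.p. The variable $Y_\mu=(w+m_2^{(\mu)})\tr(\B\R)$ is independent of $\bv$, and w.o.p.
\begin{equation}\label{eq:Ydiff}
|Y-Y_\mu|\le C|\bv^\top\mathbf t|^2+\frac{C\Lambda}{N\eta}\le C\rho.
\end{equation}

Put $b=(w+N^{-1}\tr\R)^{-1}$ and $\vartheta=\bv^\top\R\bv-N^{-1}\tr\R$. The event
\[
\|\R\|_{\max}\le C,\qquad|\x^\top\R\x|\le C\Lambda,\qquad|b|\le C
\]
is independent of $\bv$. It holds w.o.p.\ by \eqref{eq:schur}, \eqref{eq:Delta} and Proposition~\ref{prop:entries}. On it, $\|\mathbf t\|^2\le C\Lambda/\eta$ and $\|\R\|_{\rm F}^2\le CN/\eta$. Let $\E_\mu$ denote integration over $\bv$. As $\B\R=\x\mathbf t^\top-\R/n$, expansion of the moments gives
\begin{equation}\label{eq:cond}
\E_\mu|U_\mu|^2\le\frac{C\Lambda}{N^2\eta},\qquad
\E_\mu|\bv^\top\mathbf t|^4\le\frac{C\Lambda^2}{(N\eta)^2},\qquad
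\E_\mu|\vartheta|^4\le\frac C{(N\eta)^2}+\frac CN.
\end{equation}
In the last bound, the term $C/N$ comes from the diagonal of $\R$, through $\E v_{i\mu}^8\le\tau_N^4\E v_{i\mu}^4$. The covariance formula for quadratic forms also gives
\[
|\E_\mu[\vartheta U_\mu]|\le\frac C{N^2}\Big(|\tr(\R\B\R)|+\sum_i|R_{ii}(\B\R)_{ii}|\Big)\le\frac{C\Lambda}{N^2\eta}.
\]

Let $f(z)=\bar z|z|^{p-2}$ and $M=\|Y\|_p+\rho$. By \eqref{eq:Ydiff}, $\|Y_\mu\|_p\le CM$. From \eqref{eq:Y},
\[
\E|Y|^p\le C\rho M^{p-1}+\sum_\mu\big|\E[\beta_\mu U_\mu f(Y_\mu)]\big|+\sum_\mu\E\big[|\beta_\mu U_\mu|\,|f(Y)-f(Y_\mu)|\big].
\]
In the first sum, use $\beta_\mu=b-b^2\vartheta+b^2\beta_\mu\vartheta^2$ and $\E_\mu U_\mu=0$. By the Cauchy--Schwarz inequality and \eqref{eq:cond}, this sum is at most
\[
C\Big\{\frac\Lambda{N\eta}+\Big(\frac\Lambda\eta\Big)^{1/2}\Big(\frac1{N\eta}+\frac1{\sqrt N}\Big)\Big\}M^{p-1}\le C\rho M^{p-1}.
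\]
In the second sum, the last bound in \eqref{eq:Ydiff} gives $|f(Y)-f(Y_\mu)|\le C|Y-Y_\mu|(|Y_\mu|+\rho)^{p-2}$ w.o.p. The first bound in \eqref{eq:Ydiff} and \eqref{eq:cond} then show that this sum is at most
\[
CN\cdot\frac{\Lambda^{1/2}}{N\eta^{1/2}}\cdot\frac\Lambda{N\eta}\,M^{p-2}\le C\rho^2M^{p-2}.
\]
Hence $\|Y\|_p^p\le C\rho(\|Y\|_p+\rho)^{p-1}$, and so $\|Y\|_p\le C\rho$. The lemma follows because $|w+m_2|\ge c$ w.o.p.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:general}}
Lemmas~\ref{lem:moments} and~\ref{lem:descent} give \eqref{eq:goal}. By Lemma~\ref{lem:edges}, $\P(\lambda_n\le E'^2)\to1$. Proposition~\ref{prop:criterion} therefore gives the rate in (a). If \eqref{eq:kurt} holds, then either $\E\xi^4=3$ or $\max_i|x_i|\to0$. Lemma~\ref{lem:clt} then gives $Z\to Z_\infty$ at fixed points, and \eqref{eq:bridge} follows from Proposition~\ref{prop:criterion}.

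Conversely, suppose \eqref{eq:bridge} holds. Since $\lambda_n$ is bounded in probability and $F_y$ has variance $y$, integration by parts gives
\[
\sqrt{n/2}\,(\x^\top\mathbf M\x-n^{-1}\tr\mathbf M)\Rightarrow N(0,y).
\]
Here $n^{-1}\tr\mathbf M=1+O_\P(1/n)$. The variable $\x^\top\mathbf M\x$ is an average of $N$ independent copies of $(\x^\top\mathbf X_1)^2$, where $\mathbf X_1$ is the first column. These have mean one and variance $2+(\E\xi^4-3)\sum_ix_i^4$. Splitting $\xi$ into a bounded centered part and a remainder that is small in $L^4$ shows that $(\x^\top\mathbf X_1)^4$ is uniformly integrable over unit vectors. The Lindeberg theorem now forces \eqref{eq:kurt}. This proves (a).

For (b), it remains to show that \eqref{eq:bridge} for $\x=\mathbf e_1$ implies $\E\xi^4<\infty$. Let $\mathbf r$ be the first row of $\V$, let $\V'$ consist of the other rows, and put $\mathbf A=(\V'^\top\V'+\mathbf I)^{-1}$. At $w=\mathrm i$, we have $G_{11}=\mathrm i/(1+\mathbf r^\top\mathbf A\mathbf r)$, and $Z(\mathrm i)$ is tight by \eqref{eq:Z}. Also, $m_1$ is within $O(1/n)$ of a function of $\V'$, and $\mathbf r^\top\mathbf A\mathbf r=O_\P(1)$. Therefore $\sqrt N(\mathbf r^\top\mathbf A\mathbf r-c_n)$ is tight for some function $c_n$ of $\V'$.

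The off-diagonal part of $\mathbf r^\top\mathbf A\mathbf r$ has variance at most $2/N$. Subtracting the same expression for an independent copy of the row shows that
\[
N^{-1/2}\sum_\mu A_{\mu\mu}(\xi_\mu^2-\xi_\mu'^2)
\]
is tight, where the $\xi_\mu,\xi_\mu'$ are independent copies of $\xi$, independent of $\V'$. Since $A_{\mu\mu}\ge(1+\|\V'\mathbf e_\mu\|^2)^{-1}$, at least half of the coefficients exceed a positive constant with probability tending to one. By the contraction principle for symmetric summands, $N^{-1/2}\sum_{\mu\le N/2}(\xi_\mu^2-\xi_\mu'^2)$ is tight. The converse of the central limit theorem gives $\E\xi^4<\infty$.\qed

\appendix
\section{Auxiliary proofs}\label{app:aux}

\subsection{Proof of Proposition~\ref{prop:entries}}\label{app:entries}
The expected number of trees with $L$ edges in the graph of large entries is at most $N(CN^{-1/8})^L$. Hence, for each $K$, there is an $L$ such that all clusters have at most $L$ vertices outside an event of probability $N^{-K}$. By Chernoff's bound, w.o.p.\ only $O(N^{7/8})$ vertices are not isolated. Condition on a configuration of large entries with these two properties.

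For a union $T$ of clusters, the vectors $\h_a$, $a\in T$, contain no large entries. They are independent of each other and of $\G^{(T)}$. We apply Lemma~\ref{lem:lde} to all unions of at most three clusters and to all $w$ in a polynomially fine net of $\cD$. Since the resolvents are $4\eta_0^{-2}$-Lipschitz, the resulting estimates extend to all of $\cD$.

Let $\Gamma(w)$ be the maximum of $\|\G^{(T)}\|_{\max}$ over these $T$, including $T=\emptyset$. We show that $\Gamma(w)\le\log N$ implies all the stated bounds, and in particular $\Gamma(w)\le C$. The proposition then follows by continuity along vertical segments, starting from $\Gamma\le1$ at $\eta=2$.

Assume $\Gamma(w)\le\log N$. By \eqref{eq:ward}, \eqref{eq:small} and Lemma~\ref{lem:lde},
\begin{equation}\label{eq:Sigma}
\|\G^{(T)}\h_a\|_{\max}\le N^{-0.045},\qquad|(\Sigma_T)_{ab}-\mathbf 1_{a=b}\sigma_a|\le N^{-0.045},
\end{equation}
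where $\sigma_i=m_2$ and $\sigma_\mu=y_nm_1$. For an isolated vertex $a$, this gives $1+(w+\sigma_a)G_{aa}=O(N^{-0.044})$. Average over $I_1$ and over $I_2$, bounding the other vertices by $\Gamma\le\log N$. We obtain
\begin{equation}\label{eq:sc}
1+(w+m_2)m_1=O(N^{-0.044}),\qquad1+(w+y_nm_1)m_2=O(N^{-0.044}).
\end{equation}
On $\cD$, both $w$ and $(1-y_n)/w$ are bounded. Inserting \eqref{eq:m12} into the first equation gives a quadratic equation for $m_1$ with bounded coefficients and leading coefficient $y_n$. Hence $m_1$ and $m_2$ are bounded. Then \eqref{eq:sc} shows that $m_1$, $m_2$, $w+m_2$ and $w+y_nm_1$ are bounded away from zero. Together with \eqref{eq:Sigma}, this proves the bound on $w+\Sigma_T+\mathbf D_T^{-1}$.

Let $\zeta=m_1m_2$. A singular value decomposition of the off-diagonal block of $\mathbf A$ splits $\mathbf A+\mathbf D_S^{-1}$ into scalar blocks $1/m_k$ and $2\times2$ blocks. The inverse of a $2\times2$ block has norm at most $C(1+d)/|\zeta^{-1}-d^2|$, where $d\ge0$ is the singular value. By \eqref{eq:sc},
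\[
w^2=1+y_n+y_n\zeta+\zeta^{-1}+o(1).
\]
For $\zeta>0$, the right side is at least $(1+\sqrt y)^2+o(1)$. In regime (A), $\operatorname{Re}w^2\le E_*^2<(1+\sqrt y)^2$. Thus $\zeta^{-1}$ stays away from $[0,\infty)$, and the inverses are bounded uniformly in $d$. In regime (B), $\|\mathbf H_{TT}\|\le3L\tau_N\to0$, so $\G_{TT}=\mathbf D_T+o(1)$.

In either regime, $\|\G_{TT}\|\le C$, with $C$ independent of $L$. Finally, \eqref{eq:schur} and \eqref{eq:Sigma} show that $G_{ab}=o(1)$ for $a\in T$ and $b\notin T$, and that $G^{(T)}_{ab}=G_{ab}+o(1)$ for $a,b\notin T$. Hence $\Gamma\le C$.\qed

\subsection{Proof of Proposition~\ref{prop:criterion}}\label{app:criterion}
Let $e_n=c_0|1-y_n|$ if $|1-y_n|>\eta_0$, and $e_n=0$ otherwise. In the first case $|n-N|\to\infty$. By Lemma~\ref{lem:edges}, if $c_0$ is small, then with probability tending to one $\V$ has no singular value in $(0,e_n]$. Hence
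\[
\cH_n(E)=W_n(F_n(E^2))
\]
is constant on $[0,e_n]$, and it suffices to study it on $J_n=[e_n,E']$.

For $E\in J_n$ and $\eta_0\le\eta\le1$, a disc of radius $c\eta$ around $E+\mathrm i\eta$ lies in $\cD$. These discs lie in a strip of area $O(\eta)$. The sub-mean value inequality for $|Z|^{40}$ and \eqref{eq:goal} give, for the admissible matrix,
\begin{equation}\label{eq:sup}
\E\sup_{E\in J_n}|Z(E+\mathrm i\eta)|\le C\eta^{-1/40-19/20}=C\eta^{-39/40}.
\end{equation}
The same bound holds on the segment from $\mathrm i$ to $E'+\mathrm i$.

The functions $G_{xx}$ and $m_1$ are the Stieltjes transforms of the symmetrized distributions of $\sqrt\lambda$ under $F_n^\x$ and $F_n$. Hence
\[
\cH_{n,\eta}(E)=\frac{\sqrt2}\pi\Im\int_{\mathrm i}^{E+\mathrm i\eta}Z(w)\,dw
\]
is the Poisson integral, at height $\eta$, of the odd extension of $\cH_n$. We integrate along the path through $E+\mathrm i$. For real $u$,
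\[
\Big|\mathbf 1_{u\le0}-\frac12+\frac{\arctan u}\pi+\frac u{\pi(1+u^2)}\Big|\le\frac C{1+u^2}.
\]
Integrate this inequality, with $u=(s-E)/\eta$, against a probability measure in $s$ with Stieltjes transform $m$. It follows that the distribution function at $E$ differs from its Poisson integral by at most $C\eta|m(E+\mathrm i\eta)|$. The mass at $E$ obeys the same bound. By Proposition~\ref{prop:entries} and \eqref{eq:sup},
\[
\sqrt n\,\eta_0\sup_{E\in J_n}(|m_1|+|G_{xx}|)(E+\mathrm i\eta_0)=o_\P(1).
\]
Therefore $\sup_{J_n}|\cH_n-\cH_{n,\eta_0}|=o_\P(1)$. Moreover, the jumps of $F_n$ and $F_n^\x$ on $(0,E'^2]$ are uniformly $o_\P(n^{-1/2})$. Integrating \eqref{eq:sup} in $\eta$ gives
\begin{equation}\label{eq:approx}
\E\sup_{J_n}|\cH_{n,\eta_0}-\cH_{n,\eta}|\le C\eta^{1/40}.
\end{equation}
Taking $\eta=1$ proves the asserted rate.

Now assume the convergence of $Z$ at fixed points. For fixed $\eta$, Cauchy's estimates and \eqref{eq:goal} make $Z$ tight in the uniform norm along the paths of integration. Hence $\cH_{n,\eta}$ converges in distribution, in the uniform norm, to the Poisson integral of the odd extension of $\cH_\infty(E)=\W(F_y(E^2))$. This extension is continuous except possibly at zero when $y>1$, and in that case $e_n\ge c$. Its Poisson integrals therefore converge to it uniformly on $J_n$ as $\eta\to0$. With \eqref{eq:approx}, this gives $\cH_n\Rightarrow\cH_\infty$ in the uniform norm on $[0,E']$.

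We also have $\sup|F_n-F_y|\to0$ in probability. Using a Skorokhod representation, we may assume that $W_n(t)-\W(t)\to0$ uniformly over the points $t=F_n(E^2)$, $0\le E\le E'$. The bound on the jumps extends this to all $t\in[F_n(0),F_n(E'^2)]$, whatever bases are chosen in the eigenspaces of positive eigenvalues.

It remains to treat the null space, whose dimension we denote by $k=nF_n(0)$. If $k\ge1$, then for $j\le k$,
\[
W_n(j/n)=\frac jk\,\cH_n(0)+\Big(\sqrt{k/n}+\sqrt{2/k}\,\cH_n(0)\Big)\widetilde W_k(j/k).
\]
Here $\widetilde W_k$ is the process \eqref{eq:W} for a Haar basis of $\mathbb R^k$, conditionally independent of the data given $k$. If $y\le1$, then $k/n$ and $\cH_n(0)$ tend to zero in probability, so this part is negligible. If $y>1$, it converges to $(t/t_0)\W(t_0)+\sqrt{t_0}\,\widetilde\W(t/t_0)$, where $\widetilde\W$ is an independent bridge. This is the conditional law of $\W$ on $[0,t_0]$ given its values on $[t_0,1]$.\qed

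\subsection{Proof of Lemma~\ref{lem:trunc}}\label{app:trunc}
For $K\ge1$, put $\pi_K=K^{-2}\E[\xi^2;|\xi|>K]$. If $\pi_K=0$, no modification is needed. Otherwise, let $\mathcal E$ be the union of $\{|\xi|>K\}$ and an independent event of probability $\pi_K$. Then $\pi_K\le\P(\mathcal E)\le2\pi_K$ and $\E[\xi^2\mid\mathcal E]\le2K^2$. On $\mathcal E$, replace $\xi$ by a variable taking two equally likely values, with the same conditional mean and variance. The resulting variable is centered, has variance one, is bounded by $2K$, and has fourth moment at most $33\,\E\xi^4$.

Apply this independently to the entries of row $i$, with $K=K_i=\tau_N\sqrt Nk_i/2$. We have $K_i\ge c\tau_NN^{1/4}$ and $\sum_iK_i^{-4}=16\tau_N^{-4}(n+N)/N^2$. The probability of changing any entry is thus at most
\[
C\tau_N^{-4}\,\E[\xi^4;|\xi|>c\tau_NN^{1/4}].
\]
This tends to zero if $\tau_N\to0$ sufficiently slowly.\qed

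\section{Technical lemmas}\label{app:tech}

We use the Marchenko--Pastur theorem under the Lindeberg condition \citep[Chapter~3]{BS10} and the following known results.

\subsection{Rademacher quadratic forms}
The first bound below is Bonami's hypercontractive inequality. The second is \citet[Lemma~3.2]{LPZ26}.

\begin{lemma}\label{lem:rad}
Let $\mathbf A\ne0$ be real symmetric with zero diagonal, let $\sigma^2=2\|\mathbf A\|_{\rm F}^2$, and let $\boldsymbol\varepsilon$ have independent Rademacher coordinates. Then $\|\boldsymbol\varepsilon^\top\mathbf A\boldsymbol\varepsilon\|_p\le C_p\sigma$. The Kolmogorov distance between $\boldsymbol\varepsilon^\top\mathbf A\boldsymbol\varepsilon/\sigma$ and $N(0,1)$ is at most $C(\|\mathbf A\|/\sigma)^{1/4}$.
\end{lemma}

\subsection{Large deviation bounds}
Let $S$ be a sum of independent centered real variables, each bounded by $L$, and suppose $\E S^2\le\sigma^2$. Bennett's inequality gives $\P(|S|\ge r)\le2(e\sigma^2/(Lr))^{r/L}$. Increasing $L$ if necessary, we obtain, for all $K,\epsilon>0$ and large $N$,
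\begin{equation}\label{eq:bennett}
\P\big(|S|>C_{K,\epsilon}\max(L,N^\epsilon\sigma)\big)\le N^{-K}.
\end{equation}

\begin{lemma}\label{lem:lde}
Let $\h,\h'$ have $O(N)$ coordinates, all independent and bounded by $N^{-1/20}$, with second moments $O(1/N)$ and means $O(N^{-1.175})$. For a deterministic complex vector $\bu$ and matrix $\mathbf A$,
\begin{align*}
|\h^\top\bu|&\prec N^{-1/20}\|\bu\|_{\max}+N^{-1/2}\|\bu\|,\\
\Big|\h^\top\mathbf A\h-\sum_aA_{aa}\E h_a^2\Big|+|\h^\top\mathbf A\h'|&\prec N^{-1/20}\|\mathbf A\|_{\max}+N^{-1}\|\mathbf A\|_{\rm F}.
\end{align*}
\end{lemma}

For centered coordinates, this is \citet[Lemma~3.8]{EKYY13}. The mean vectors $\bar\h,\bar\h'$ have norm at most $N^{-5/8}$. The additional terms are therefore covered by the linear bound and the inequalities $\|\mathbf A\bar\h\|\le N^{-5/8}\|\mathbf A\|_{\rm F}$ and $\|\mathbf A\bar\h\|_{\max}\le CN^{-1/8}\|\mathbf A\|_{\max}$.

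\subsection{Extreme singular values and analytic statistics}

\begin{lemma}[\citealp{Liv21,YBK88}]\label{lem:edges}
Let $\E\xi=0$ and $\E\xi^2=1$. For an $a\times b$ matrix of independent copies of $\xi$, with $a\ge b$, and for small $\epsilon>0$, the $b$-th largest singular value $s_b$ satisfies
\[
\P\big(s_b<\epsilon(\sqrt{a+1}-\sqrt b)\big)\le\big(C\epsilon\log(1/\epsilon)\big)^{a-b+1}+e^{-ca}.
\]
If $\E\xi^4<\infty$, then $\lambda_n\to(1+\sqrt y)^2$ in probability.
\end{lemma}

\begin{lemma}\label{lem:clt}
Let $\E\xi=0$, $\E\xi^2=1$ and $\E\xi^4<\infty$. Suppose that $\E\xi^4=3$ or $\max_i|x_i|\to0$. For finitely many functions $f$ analytic near $[0,(1+\sqrt y)^2]$, the variables $\sqrt{n/2}\int f\,d(F_n^\x-F_n)$ converge jointly to centered Gaussian variables with covariances $\int fg\,dF_y-\int f\,dF_y\int g\,dF_y$.
\end{lemma}

With $F_{y_n}$ in place of $F_n$, this is due to \citet{BMP07} in the first case and to \citet{PZ08} in the second. The two centerings differ by $O_\P(1/n)$ \citep{BS04}. The limiting covariance is that of the integrals of $f$ and $g$ against $\W\circ F_y$.

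\end{document}
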